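\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\newcommand\la{\lambda}
\newcommand\hh{\mathcal H}
\newcommand\bm{\mathbf m}
\newcommand\LL{\mathcal L}
\newcommand\Hom{\operatorname{Hom}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}
\title{The semisimple Specht modules for\\ Iwahori--Hecke algebras of type $A$ with $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the semisimple Specht modules for the Iwahori--Hecke algebras of type $A$ with $q=-1$ in characteristic zero. They are exactly the Specht modules labelled by homogeneous partitions, so we also classify these partitions, as asked by Fayers and Lyle. The list contains infinite families of decomposable Specht modules whose labels are not $2$-quotient separated.
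\end{abstract}

\section{Introduction}

Let $\hh_n$ be the Iwahori--Hecke algebra of $\mathfrak S_n$ with parameter $q=-1$ over a field of characteristic zero. For other values of $q$ the Specht modules are indecomposable, but for $q=-1$ a reducible Specht module can be semisimple. Fayers and Lyle \cite{FL1} proved that $S^\la$ is reducible whenever $\la$ has a disconnected ladder. We show that, with explicit exceptions, such a module is not even semisimple. More generally, Theorem~\ref{main} decides for every partition $\la$ whether $S^\la$ is semisimple.

Section~\ref{s2} states the theorem and describes earlier work, and Section~\ref{s3} collects background. In Section~\ref{s4} we show that semisimplicity survives the removal of the first row and column of a partition. In Section~\ref{s5} we prove that the modules on our list are semisimple. Section~\ref{s6} gives criteria for non-semisimplicity, which are combined in Section~\ref{s7} to finish the proof by induction.

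\section{The main result}\label{s2}

\subsection{Partitions}

We follow \cite{FL1} for the Specht modules $S^\la$, the simple modules $D^\mu$, the canonical basis vectors $G(\mu)$ and the $v$-decomposition numbers $d_{\la\mu}(v)$. A partition $\la$ is \emph{homogeneous} if there is an $x$ such that $d_{\la\mu}(v)\in\mathbb Zv^x$ for every $2$-regular $\mu$.

The \emph{level} of a node $(a,b)$ is $a+b-1$, and \emph{ladder $l$} consists of the nodes of level $l$. The \emph{residue} of $(a,b)$ is $b-a$ modulo $2$, so it is determined by the parity of the level. We write $\la^{+i}$ and $\la^{-i}$ for the results of adding all addable $i$-nodes and removing all removable $i$-nodes. The addable nodes in the first row and first column are the \emph{top} and \emph{bottom} addable nodes, and the others are \emph{inner}. An addable node is \emph{minimal} if no addable node has smaller level. A \emph{jump} is a row $a$ with $\la_a-\la_{a+1}\ge2$. We put $\rho_c=(c,c-1,\dots,1)$.

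We need three families of partitions. Call $\la$ \emph{separated} if its removable nodes all have the same residue and every jump lies above every pair of equal non-zero rows. These are the $2$-quotient separated partitions of James and Mathas \cite{JM}. The $2$-regular ones are the \emph{alternating} partitions, which label irreducible Specht modules.

Next, suppose $\la$ has exactly one jump $a$ and is not $2$-regular. Let $b$ be maximal with $\la_b=\la_{b+1}>0$, and put $c=\la'_1-a$. Then $\la$ is an \emph{FM-partition} if
\begin{itemize}
\item $\la_b\ge a-1\ge b$ and $\la_1>\dots>\la_c$, and
\item the inner addable nodes (if $c=0$), or all the addable nodes (if $c>0$), have the same residue.
\end{itemize}

Finally, let $\xi$ be a partition, $x\ge0$ and $k>x+\max(\xi_1,\xi'_1)$. Take the $k\times k$ square and delete from its bottom right corner a copy of $\xi$ rotated through $180^\circ$. Attach one copy of $\rho_x$ to the right of the first $x$ rows and another below the first $x$ columns. Call the result $Q(k,\xi,x)$. For example,
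\[Q(4,(2^2),0)=(4^2,2^2),\quad Q(4,(1),1)=(5,4^2,3,1),\quad Q(5,(3,1^2),0)=(5^2,4^2,2).\]
The partition $Q(k,\xi,x)$ has $2x+2$ addable nodes of level $k+x+1$ outside the square. Each removable node $(a,b)$ of $\xi$ gives one more, of level $2k+1-a-b$ and with the same residue as $(a,b)$. A \emph{spiked core} is a partition obtained from some $\rho_c$ with $c\ge1$ by adding an even number of nodes to the first row and an even number to the first column.

\subsection{Earlier work and the main theorem}

Fayers and Mathas conjectured that if $\la$ is neither $2$-regular nor $2$-restricted, then $S^\la$ is irreducible exactly when $\la$ or $\la'$ is an FM-partition \cite[Conjecture 2.2]{FL1}. Fayers and Lyle proved necessity in \cite{FL2}, extending their ladder theorem, and Fayers \cite{F} obtained further restrictions in positive characteristic. Sufficiency is one of our ingredients (Proposition~\ref{fm}). Bessenrodt, Bowman and Sutton \cite{BBS} showed that separated partitions label semisimple Specht modules. The problem of classifying homogeneous partitions is raised in the remark after \cite[Lemma 5.4]{FL1}.

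\begin{thm}\label{main}
Suppose $q=-1$ and the ground field has characteristic zero. For any partition $\la$ the following are equivalent.
\begin{enumerate}
\item[\textup{(A)}] $S^\la$ is semisimple.
\item[\textup{(B)}] $\la$ is homogeneous.
\item[\textup{(C)}] One of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $\la$ is separated;
\item[\textup{(ii)}] $\la$ or $\la'$ is an FM-partition;
\item[\textup{(iii)}] $\la=Q(k,\xi,x)$ with $\xi$ a spiked core, and either $x=0$ or all addable nodes of $\la$ have the same residue;
\item[\textup{(iv)}] $\la=Q(k,\xi,x)$ with $\xi\in\{(1),(2),(1^2),(2^2)\}$ and $x\le1$, or $\la=Q(k,(2^2),2)$ with $k$ even.
\end{enumerate}
\end{enumerate}
\end{thm}

We write $\LL$ for the set of partitions in (C). A partition has a disconnected ladder exactly when some jump lies above a pair of equal non-zero rows. Inspecting $\LL$ therefore gives the following sharpening of \cite[Theorem 2.1]{FL1} in characteristic zero.

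\begin{cory}
If $\la$ has a disconnected ladder, then $S^\la$ is semisimple if and only if $\la$ is separated or is one of the partitions $Q(k,(2^2),x)$ in \textup{(iv)}.
\end{cory}

In particular $S^{(4^2,2^2)}$ is decomposable. Dodge and Fayers \cite[\S8.2]{DF} ask whether decomposable Specht modules for symmetric groups must have separated labels; the analogous statement for $\hh_n$ is thus false. We do not treat positive characteristic, or the quasi-homogeneous partitions also mentioned in \cite{FL1}.

\section{Useful background results}\label{s3}

\subsection{Gradings}

The algebra $\hh_n$ is a quotient of the KLR algebra $R_n$ of type $A_1^{(1)}$. The modules $S^\la$ and $D^\mu$ can be graded so that $D^\mu$ has bar-invariant character and $[S^\la]=\sum_\mu d_{\la\mu}(v)[D^\mu]$ \cite{BK,BKW}. The character of $S^\la$ is a sum over standard tableaux, with degrees given by the Fock space rule: when an $i$-node is added to a partition $\sigma$, each higher row $j$ contributes $+1$ if $(j,\sigma_j+1)$ has residue $i$, and $-1$ otherwise.

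The graded Cartan matrix is congruent to the identity modulo $v$. So the basic algebra of $\hh_n$ is non-negatively graded and semisimple in degree $0$. This proves (B)$\Rightarrow$(A).

Let $\deg\la$ be the largest degree of $d_{\la\mu}(v)$ for $\mu$ $2$-regular, and let $w$ be the weight of $\la$. For such $\mu$ we have $d_{\la'\mu}(v)=v^wd_{\la\mu}(v^{-1})$ \cite{LLT}. Hence
\begin{equation}\label{degs}
\la\text{ is homogeneous if and only if }\deg\la+\deg\la'\le w.
\end{equation}

\subsection{Induction and restriction}\label{ind}

Let $e_i,f_i$ be the $i$-restriction and $i$-induction functors. If $D$ is simple and $a\le\varphi=\varphi_i(D)$, then $f_i^{(a)}D$ has simple head and simple socle. Both are isomorphic to $\tilde f_i^aD$, which occurs $\binom\varphi a$ times. The last Jucys--Murphy element gives an endomorphism $y$ of $f_i$ of degree $2$, which is nilpotent of order exactly $\varphi$ on $f_iD$. The corresponding statements hold for $e_i$ \cite[Proposition 5.20]{CR}.

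The modules $e_iS^\la$ and $f_iS^\la$ have Specht filtrations ordered by the row of the node removed or added. The map $y$ is zero on each factor, because central elements act on Specht modules by scalars. Applying the largest non-zero divided power, as in \cite[Lemmas 3.13 and 3.14]{FL1}, and using \cite[Proposition 3.2]{FL1} for conjugates, we get the following.

\begin{lemma}\label{pm}
Semisimplicity of $S^\la$, irreducibility of $S^\la$ and homogeneity of $\la$ each pass from $\la$ to $\la'$ and $\la^{\pm i}$. If $\la$ has no addable $i$-nodes, then $S^\la$ and $S^{\la^{-i}}$ have the same composition length.
\end{lemma}

\subsection{Skew Specht modules}\label{skew}

Let $C^\la$ be the dual of $S^\la$, that is, Murphy's cell module. For a skew diagram $\theta$ let $C^\theta$ be the skew Specht module of \cite{Mu}. The restriction of $C^\la$ to $R_m\otimes R_{n-m}$ is filtered by the modules $C^\sigma\boxtimes C^{\la/\sigma}$. If $\theta$ is divided into upper rows $\theta_1$ and lower rows $\theta_2$, then the defining presentation gives a surjection $C^{\theta_1}\circ C^{\theta_2}\to C^\theta$ from the induction product. By dimensions, it is an isomorphism when $\theta_1$ and $\theta_2$ share no column. Transposing $\theta$ preserves the ungraded character of $C^\theta$, and so preserves $C^\theta$ when this module is simple.

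For a simple $R_n$-module $M$, let $\varepsilon_i^*(M)$ and $\varepsilon_i(M)$ be the greatest numbers of consecutive $i$s beginning and ending a word of $M$. If its words have $n_i$ letters $i$, put
\[\delta_i(M)=\varepsilon_i(M)+\varepsilon^*_i(M)-2(n_i-n_{1-i}).\]
Let $L=L(i)$ be the simple module with word $i$. We use the following standard facts; see \cite{LV} and \cite{KKOP}.
\begin{itemize}
\item The modules $M\circ L^{\circ t}$ and $L^{\circ t}\circ M$ have simple heads.
\item If $\delta_i(M)=0$, then $M\circ L\cong L\circ M$. If $\delta_i(M)>0$, then both products are reducible and have a composition factor $M'$ with $\delta_i(M')=\delta_i(M)-1$.
\item On modules all of whose composition factors have $\varepsilon_i^*\le r$, take the word spaces beginning with $i^r$. This exact functor to $R_{n-r}$-modules sends a simple module to a direct sum of copies of one simple module, or to zero. Distinct simple modules which survive give distinct simple modules.
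\end{itemize}

Let $\la_{\ge l}$ be the set of nodes of $\la$ of level at least $l$. We call the application of the last functor to ladders $1,\dots,l-1$ in turn \emph{cutting}. It turns $C^\la$ into a module filtered by copies of $C^{\la_{\ge l}}$. So if $S^\la$ is semisimple, then so is $C^{\la_{\ge l}}$. We say that a module is \emph{semisimple modulo} a set of simple modules if it is semisimple in the corresponding Serre quotient. This property also survives cutting, provided the set is cut too.

Let $\bm=(m_1,\dots,m_k)$ be positive integers with $m_{j+1}\le m_j+1$. We write $N(\bm)$ for the skew Specht module whose rows have these lengths and all begin in one ladder. Up to interchanging the residues, it is $C^{(\rho_{k-1}+\bm)/\rho_{k-1}}$. The surjection above gives the following.

\begin{lemma}\label{glue}
Suppose $S^\la$ is semisimple. If every row of $\la_{\ge l}$ begins in ladder $l$, and $\bm$ lists the non-zero row lengths, then $N(\bm)$ is semisimple. The same holds if the bottom component of $\la_{\ge l}$ is instead the transpose of the diagram of a simple module $N(\bm')$ with $m'_1=2$, provided we list $\bm'$ in place of the row lengths of that component.
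\end{lemma}

\subsection{Weyl modules}\label{weyl}

Fix $k$, and let $\Delta(\kappa)$, $L(\kappa)$ and $T(\kappa)$ be the Weyl, simple and tilting modules for quantum $GL_k$, with natural module $V$. Then $S^\la\cong\Hom(\Delta(\la),V^{\otimes n})$ if $\la'_1\le k$. The algebra $\hh_n$ maps onto $\operatorname{End}(V^{\otimes n})$, with $D^\mu$ corresponding to the summand $T(\mu)$ \cite{Do,DPS}.

Write a dominant weight as $\kappa=\kappa^0+2\kappa^1$, where consecutive entries of $\kappa^0$ decrease by $0$ or $1$, and put
\[\hat\kappa=(k-1,k-3,\dots,1-k)+(\kappa^0_k,\dots,\kappa^0_1)+2\kappa^1.\]
This is a bijection onto the strictly decreasing sequences in $\mathbb Z^k$. Call $\kappa$ \emph{$k$-admissible} if $\hat\kappa_k\ge0$, that is, if
\[\kappa_k\ge|\{j<k\mid\kappa_j-\kappa_{j+1}\text{ is even}\}|.\]
The resulting $\hat\kappa$ are the $2$-regular partitions with $k-1$ or $k$ parts. If $\la'_1\le k$, let $J_k(\la)$ be the number of pairs $a<b\le k$ with $\la_a-a\not\equiv\la_b-b\pmod2$.

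The module $T(\hat\kappa)$ is the injective hull of $L(\kappa)$, by a theorem of Andersen (see \cite[\S3]{Le}). Leclerc's theorem \cite[Theorem 2]{Le} says that for $k$-admissible $\kappa$,
\begin{equation}\label{lec}
d_{\la\hat\kappa}(v)=v^{J_k(\la)}d_{\la'\kappa'}(v^{-1}).
\end{equation}
Here $d_{\la'\kappa'}(v)\in\delta_{\la\kappa}+v\mathbb N[v]$ is the Leclerc--Thibon polynomial, whose value at $1$ is $[\Delta(\la):L(\kappa)]$. The Kazhdan--Lusztig descriptions in \cite[\S4]{Le} show that these polynomials are unchanged by twisting both weights by the determinant (which we have used in stating \eqref{lec}), or by dualising both.

\section{Removing the first hook}\label{s4}

\begin{lemma}\label{bound}
Suppose $\la'_1\le k$ and $\mu$ is $2$-regular. Then $d_{\la\mu}(v)$ has degree less than $J=J_k(\la)$, unless $\la$ is $k$-admissible and $\mu=\hat\la$, in which case it equals $v^J$.
\end{lemma}

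\begin{proof}
We may assume $\mu$ dominates $\la$. If $\mu$ has $k-1$ or $k$ parts, use \eqref{lec}. Otherwise work in the $k$-fold $v$-wedge space of \cite{LT}. There the bar involution sends the basis vector $\nu$ to $\pm v^J$ times the reversed wedge, say to $\sum_\la a_{\la\nu}\la$. The straightening rules have coefficients in $\mathbb Z[v^{-1}]$, so $\deg a_{\la\nu}\le J$. The reversed wedge of $\mu$ begins with $u_0\wedge u_1=-v^{-1}u_1\wedge u_0$, so $\deg a_{\la\mu}<J$. Now use $d_{\la\mu}(v)=\sum_\nu a_{\la\nu}(v)d_{\nu\mu}(v^{-1})$.
\end{proof}

Let $\la^\circ$ be $\la$ with its first row and column removed, and put $h(\la)=\la_1+\la'_1-1$. With $k=\la'_1$, put
\[t(\la)=|\{j\le k\mid\la_j-j\not\equiv\la_1-1\pmod 2\}|=J_k(\la)-J_{k-1}(\la^\circ).\]
The sum of $v^{t(\sigma)}\sigma$ over all hooks $\sigma$ of size $h$ is $G(h)+G(h-1,1)$ if $h\ge3$ is odd, and $G(h)$ otherwise. These columns of the decomposition matrix are found in \cite{JM}, and the powers of $v$ in \cite{CMT}. Let $P_h$ be the corresponding projective module. Define the exact functor $\partial_h=\Hom_{\hh_h}(P_h,-)$ from $\hh_n$-modules to $R_{n-h}$-modules. It preserves bar-invariance of characters.

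\begin{lemma}\label{hookspecht}
If $h>h(\la)$, then $\partial_hS^\la=0$. If $h=h(\la)$, then $\partial_hC^\la\cong C^{\la^\circ}$ as ungraded modules, and $[\partial_hS^\la]=v^{t(\la)}[S^{\la^\circ}]$.
\end{lemma}

\begin{proof}
The only hook of size at least $h(\la)$ inside $\la$ is its first hook $\sigma$. So everything except the power of $v$ follows from the filtration in \S\ref{skew}. Build $\la$ from $\sigma$ one node at a time. The degree of each step exceeds that of the corresponding step for $\la^\circ$ by the contribution of row $1$. This is $+1$ if the node has residue $\la_1$ and $-1$ otherwise, which is exactly the change in $t$.
\end{proof}

The next theorem is analogous to the irreducibility of highest Bernstein--Zelevinsky derivatives.

\begin{thm}\label{hook}
Let $\mu$ be $2$-regular with exactly $s\ge1$ parts, and write $\mu=\hat\kappa$ with $\kappa$ $s$-admissible. Put $h(D^\mu)=h(\kappa)$. Then $\partial_hD^\mu=0$ for $h>h(D^\mu)$. For $h=h(D^\mu)$, the module $\partial_hD^\mu$ is the simple module labelled by $\widehat{\kappa^\circ}$, formed with $s-1$ in place of $s$.
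\end{thm}

\begin{proof}
Since $\mu_s\ge1$, the partition $\kappa$ has $s$ parts and $\kappa^\circ$ is $(s-1)$-admissible. The first claim holds because $D^\mu$ is a factor of $S^\kappa$. For $h=h(\kappa)$, Lemma~\ref{hookspecht} gives
\[\partial_h\big(v^{-J_s(\kappa)}[S^\kappa]\big)=v^{-J_{s-1}(\kappa^\circ)}[S^{\kappa^\circ}].\]
By Lemma~\ref{bound}, the class in parentheses is $[D^\mu]$ plus terms of negative degree, and the right side is $[D^{\widehat{\kappa^\circ}}]$ plus terms of negative degree. All coefficients are non-negative, so $\partial_hD^\mu$ has no composition factor in positive degree. By bar-invariance all its factors lie in degree $0$.

For the second claim, fix $|\mu|$ and use downward induction on $h$. A factor $D$ of $S^\kappa$ is killed by $\partial_{h'}$ for all $h'>h$, so $h(D)\le h$ by induction. By the previous paragraph applied to $D$, any factors of $\partial_hD$ lie in degree $0$. Comparing terms of degree $0$ in the displayed equation finishes the proof.
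\end{proof}

Call $\la$ \emph{full} if $h(D)=h(\la)$ for every composition factor $D$ of $S^\la$.

\begin{cory}\label{hookcor}\leavevmode
\begin{enumerate}
\item If $S^\la$ is semisimple or irreducible, then so is $S^{\la^\circ}$. The two modules have the same length if and only if $\la$ is full.
\item If $(d,d)\in\la$ and $D^\mu$ is a factor of $S^\la$, then $\mu$ has at least $d$ parts.
\item Suppose $h(\la)=2k-1$. If $|\la|>k(k-1)$, or if $|\la|=k(k-1)$ and $\la$ has non-empty core, then $\la$ is full.
\end{enumerate}
\end{cory}

\begin{proof}
Part 1 is immediate. For part 2, iterate the theorem. It shows that the projective cover of $D^\mu$ is a summand of the module induced from some $P_{h_1}\boxtimes\dots\boxtimes P_{h_r}$ with $r\le\mu'_1$. By the Littlewood--Richardson rule, no constituent of a product of $r$ hooks contains $(r+1,r+1)$. For part 3, $h(\kappa)\le2k-2$ forces $|\kappa|\le k(k-1)$. Equality holds only for a rectangle of even size, which has empty core.
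\end{proof}

\section{Some homogeneous partitions}\label{s5}

In this section we prove (C)$\Rightarrow$(B). If $\la$ has $k$ parts and contains $(k-1,k-1)$, then by Corollary~\ref{hookcor}(2) equation \eqref{lec} accounts for all composition factors of $S^\la$.

\begin{propn}\label{fm}
If $\la$ is an FM-partition, then $S^\la$ is irreducible.
\end{propn}

\begin{proof}
Suppose $c=0$ and $b=a-1$, so that $\la_a\ge a-1$. The conjugate of $\la-(\la_a^{\,a})$ is alternating, so $\Delta(\la)$ is irreducible for quantum $GL_a$ by the Carter criterion \cite[Chapter 5]{Ma}. Now apply \eqref{lec}.

Suppose $c=0$ and $b<a-1$. Every removable node is then adjacent to an inner addable node. Let $j$ be the residue of the inner addable nodes, and add them all. This gives an FM-partition $\nu$ with the same $a$, $c$ and smallest repeated part, with $b$ increased by one, and with $\nu^{-j}=\la$. Apply induction on $a-b$ and Lemma~\ref{pm}.

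Suppose $c>0$, and let $i$ be the residue of $(a+c,1)$. There are no addable $i$-nodes, so $\la=(\la^{-i})^{+i}$. To form $\la^{-i}$ we delete every removable node except possibly the one in row $a$. The result is an FM-partition with the same $a$ and smallest repeated part, and with $c$ decreased by one. Apply induction on $c$.
\end{proof}

\begin{propn}
Every partition in $\LL$ is homogeneous.
\end{propn}

\begin{proof}
\emph{Families (i) and (ii).} Family (i) is treated in \cite{BBS}. Briefly, if the removable nodes of a separated partition have residue $1-j$, then $\la^{+j}$ is separated of the same weight, and $(\la^{+j})^{-j}=\la$. Repeating this reaches a Rouquier block, where all partitions are homogeneous \cite{LM}. Family (ii) follows from Proposition~\ref{fm}.

\emph{Family (iii).} First let $\la=Q(k,\xi,0)$ with $\xi$ a hook of odd size, so that \eqref{lec} gives all the factors. Dualising and twisting by $\det^k$ takes $\la$ to $\xi$, and $\kappa$ to $\eta=(k-\kappa_k,\dots,k-\kappa_1)$. When $\eta$ is a partition, the definition shows that
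\begin{equation}\label{restr}
\kappa\text{ is $k$-admissible if and only if $\eta$ is $2$-restricted.}
\end{equation}
Since $d_{\la'\kappa'}(v)=d_{\xi'\eta'}(v)$ and $\xi'$ is separated, $\la$ is homogeneous.

Every spiked core arises from a hook of odd size by steps $\xi\mapsto\xi^{+i}$, and $Q(k,\xi,0)^{-i}=Q(k,\xi^{+i},0)$. This settles $x=0$. If $x>0$ and all addable nodes have residue $1-i$, then $\la=(\la^{-i})^{+i}$, and $\la^{-i}=Q(k,\xi^{+i},x-1)$ again lies in (iii).

\emph{Family (iv).} The self-conjugate partition $Q(k,(2^2),0)$ has $J_k=\lfloor k^2/4\rfloor$ and weight $2J_k-2$, and is not $k$-admissible. It is homogeneous by Lemma~\ref{bound} and \eqref{degs}. Moreover $Q(k,(2^2),x)^{+1}=Q(k,(2^2),x+1)$ when $k+x$ is odd. Discarding members of the earlier families, we are left with $\la=Q(k,\xi,1)$ in the following cases.
\[\begin{array}{llcc}
\xi&k&r&J\\\hline
(1)&\text{even},\ k\ge4&3&k^2/4\\
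(2),\ (1^2)&\text{odd},\ k\ge5&4&(k^2-1)/4\\
(2^2)&\text{even},\ k\ge6&5&k^2/4-1
\end{array}\]
With $r,J$ as in the table, $\la$ has weight $2J+3-r$.

Let $i\equiv k\pmod 2$. Then $\la^{+i}\setminus\la^{-i}$ has $r$ nodes, which we number from the bottom. Let $\alpha_j$ be $\la^{+i}$ without node $j$, and let $\beta_j$ be $\la^{-i}$ with node $j$. Then $\la=\alpha_c$ and $\la'=\alpha_{r+1-c}$, where both indices are $r-1$ or $r-2$, and at least $2$. By \eqref{degs} it suffices to prove
\begin{equation}\label{want}
\deg\alpha_c\le J+1-(r-c)
\end{equation}
for such an index $c$.

In the Fock space, $\beta_j-v\beta_{j+1}$ is killed by $e_i$, and $f_i^{(r-2)}$ sends it to $\alpha_{j+1}-v\alpha_j$. Passing to the Grothendieck group gives
\[v^{r-c}[S^{\alpha_c}]=[S^{\alpha_r}]-f_i^{(r-2)}\sum_{j=c}^{r-1}v^{r-1-j}\big([S^{\beta_j}]-v[S^{\beta_{j+1}}]\big).\]
The sum involves only simple modules with $\varepsilon_i=0$ and $\varphi_i=r-2$. The operator $f_i^{(r-2)}$ sends their classes to classes of simple modules, with no shift.

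The partition $\alpha_1$ is a $k$-admissible FM-partition with $J_k(\alpha_1)=J+2-r$. So its conjugate satisfies $\deg\alpha_r=J+1$. For $j\ge2$ the partition $\beta_j$ has $k$ parts and $J_k(\beta_j)=J$, so $\deg\beta_j\le J$. If $c=r-2$, then $\beta_{r-1}$ is $(k^{k-1},k-2)$ or $(k^{k-2},k-2,k-3)$. Neither is $k$-admissible, so $\deg\beta_{r-1}\le J-1$. Hence the right side has degree at most $J+1$, which proves \eqref{want}.
\end{proof}

\section{Some non-semisimple Specht modules}\label{s6}

\subsection{Addable and removable nodes}

Our first two criteria are counterparts of \cite[Propositions 4.6 and 6.2]{FL1}. Fix $l$. Call a removable node \emph{low} if it has level $l$, and an addable node \emph{high} if its level is one of $l+2,l+4,\dots$.

\begin{propn}\label{cp}
Suppose $\la$ has both low and high nodes. Then $S^\la$ is not semisimple in each of these cases.
\begin{enumerate}
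\item The high nodes all lie in rows above the low nodes, or all in rows below them.
\item The low nodes are $(1,l)$ and $(l,1)$, and there are at least two high nodes.
\item The top and bottom addable nodes are high, and $\la_{\ge l}$ consists of the low nodes and parts of the first row and column.
\end{enumerate}
If in case 3 there is only one low node and $\la_1=\la'_1$, then $S^\la$ is not semisimple even modulo $\{D^\tau\mid\tau_1>\la_1+2\}$.
\end{propn}

\begin{proof}
Let $i$ be the residue of ladder $l$. The module $C^{\la_{\ge l}}$ is the product of the modules of its components, and each low node gives a factor $L=L(i)$.

Let $\theta$ be another component, with $a$ nodes of level $l$ and $b$ removable $i$-nodes. These two sets are disjoint, so $C^\theta$ has a word $i^a\cdots i^b$. A composition factor $M_\theta$ with this word has $\varepsilon_i^*=a$ and $\varepsilon_i=b$. Adding $\theta$ to $\rho_{l-1}$ changes the number of addable $i$-nodes minus the number of removable $i$-nodes by $-2(n_i-n_{1-i})$. This change is also $d-a-b$, where $d$ is the number of high nodes adjoining $\theta$. Hence $\delta_i(M_\theta)=d$. By shuffling the chosen words, any product of modules $M_\theta$ has a composition factor whose $\delta_i$ is the sum of theirs.

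In case 1, commute the factors $L$ past those $M_\theta$ with $\delta_i=0$. We obtain a subquotient $M\circ L^{\circ t}$ or $L^{\circ t}\circ M$ with $M$ simple and $\delta_i(M)>0$. This is reducible and has simple head. In case 2 there is a subquotient $L\circ M\circ L$ with $\delta_i(M)\ge2$, and hence a subquotient $M'\circ L$ with $\delta_i(M')>0$.

In case 3 the module is $N(b)\circ L^{\circ t}\circ N(b')$ with $b,b'$ even. It has the subquotient $N(b+1)\circ L^{\circ(t-1)}\circ N(b')$, and $\delta_i(N(b+1))=0$. If $t\ge2$, argue as in case 1. If $t=1$, continue cutting until the shorter row is a single node. The other row then has even length, and again the argument of case 1 applies.

If $t=1$ and $\la_1=\la'_1$, the final module has three nodes and is reached by cutting $\la_1-1$ ladders. So each of its factors comes from some $D^\tau$ having a word with at most $\la_1+2$ constant runs. Then $G(\tau)$ occurs in a product of at most $\la_1+2$ divided powers applied to $\varnothing$, so $\tau_1\le\la_1+2$.
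\end{proof}

A \emph{segment} is a maximal set of consecutive nodes of a ladder of $\la$. It is \emph{inner} if it meets neither the first row nor the first column.

\begin{propn}\label{seg}
Suppose ladder $l$ of $\la$ has at least one inner segment, and all its inner segments have equal length. Suppose also that either exactly one of $(1,l)$, $(l,1)$ lies in $\la$, or each of them is a segment by itself. Then $S^\la$ is not semisimple.
\end{propn}

\begin{proof}
Let $j$ be the residue of ladder $l+1$. Ladder $l+1$ of $\la^{+j}$ has end segments of the same lengths as ladder $l$ of $\la$, and inner segments shorter by one. By Lemma~\ref{pm} we may therefore assume that the inner segments are single nodes. These are then the low nodes of $\la^{+j}$, and Proposition~\ref{cp}(1) or (3) applies to $\la^{+j}$.
\end{proof}

\subsection{Rows beginning in one ladder}

Fayers and Lyle find composition factors in two different degrees by starting from two alternating partitions; see \cite[Proposition 5.6]{FL1} and \cite{FL2}. We show that one of these factors generates the other.

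\begin{propn}\label{rows}
Let $\la=\rho_{k-1}+\bm$, and suppose $m_1,\dots,m_p\ge2c$. Let $d$ be the number of pairs $a\le p<b$ with $m_a-m_b\in\{1,3,\dots,2c-1\}$. If $d>0$, then $N(\bm)$ is not semisimple, and some element of degree $d$ in the basic algebra acts non-trivially on $S^\la$.
\end{propn}

\begin{proof}
Put $\rho=\rho_{k-1}$ and $\mu=\rho+((2c)^p)$. Give the $a$th node in row $j$ of $\la/\rho$ the key $a-2c$ if $j\le p$, and $a$ otherwise. Let $\mathsf t_\mu$ be the standard tableau which fills $\rho$ ladder by ladder, and then the other nodes in order of key, breaking ties from the top. It passes through the shape $\mu$. Define $\mathsf t_\rho$ in the same way with $c=0$.

Every partition with at most $k$ parts in the block of $\mu$ is alternating \cite[Lemma 3.9]{FL1}, so their Specht modules are simple and distinct. Thus the projection of the generic cell module onto its $\mu$-isotypic part is induced by an element of the Hecke algebra of rank $|\mu|$ defined at $q=-1$. Let $\pi_\mu$ be this projection followed by the projection onto the word space of $\mathsf t_\mu$. Define $\pi_\rho$ similarly.

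Let $f$ be the product of divided powers with one factor for each positive key. By \cite[Corollary 3.10 and Lemma 5.5]{FL1}, the coefficient of $\la$ in $fG(\mu)$ is $v^{n_\mu}$. Summing their formula along rows shows that $n_\mu$ counts the pairs $a<b$ for which $(\la_b-\mu_b)-(\la_a-\mu_a)$ is positive and odd. Now $fG(\mu)$ is a bar-invariant positive combination of canonical basis vectors. So exactly one composition factor $D_\mu$ of $S^\la$ survives $\pi_\mu$, and it lies in degree $n_\mu$. The same holds for $\rho$, and $n_\mu-n_\rho=d$. In particular $D_\mu\ne D_\rho$.

The map $\pi_\mu$ is diagonal on the seminormal basis, hence triangular on the Murphy basis $(z_{\mathsf t})$. So $u=\pi_\mu z_{\mathsf t_\mu}$ is $z_{\mathsf t_\mu}$ plus terms with fewer inversions. Every inversion of $\mathsf t_\mu$ is an inversion of $\mathsf t_\rho$. Thus $\mathsf t_\rho=w\mathsf t_\mu$ with lengths adding, where $w$ fixes $1,\dots,|\rho|$. Since straightening reduces length, $T_wu$ is $z_{\mathsf t_\rho}$ plus shorter terms, and $\pi_\rho T_wu\ne0$. So the smallest submodule of $C^\la$ with $D_\mu$ as a factor also has $D_\rho$ as a factor. This gives the element of degree $d$.

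Finally cut away $\rho$. This leaves a direct sum of copies of $N(\bm)$, because the block of $\rho$ is a simple algebra. The simple modules in the second paragraph remain non-zero and distinct, so the image of $\pi_\mu$ is determined by the $R_{|\bm|}$-module structure. If $N(\bm)$ were semisimple, the cut module would be the direct sum of the cut composition factors, with $u$ in the summand coming from $D_\mu$. This contradicts $\pi_\rho T_wu\ne0$.
\end{proof}

\begin{cory}\label{rowcor}
$N(\bm)$ is not semisimple in each of these cases.
\begin{enumerate}
\item $m_1=2$ and $m_2=1$.
\item For some $p$, the sequence $m_1,\dots,m_p$ is weakly increasing and not constant, $m_1\ge2$, and $m_b=2$ for some $b>p$.
\item All $m_j$ are at least $2$, both parities occur, and $\bm$ is not weakly increasing.
\end{enumerate}
\end{cory}

\begin{proof}
In case 1 take $p=c=1$. In case 2 take $c=\lfloor m_1/2\rfloor$, and note that $2c+1$ occurs among $m_1,\dots,m_p$.

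In case 3 there are $p<b$ with $m_p-m_b$ positive and odd. Indeed, if every descent is even then there is also an ascent, necessarily by one, and a neighbouring ascent and descent give such a pair. Put $m=\min(m_1,\dots,m_p)$ and $c=\lfloor m/2\rfloor$. Every value from $m$ to $m_p$ occurs among $m_1,\dots,m_p$. The least of these values which exceeds $m_b$ by an odd number is either $m_b+1$ or at most $m+1$. So it exceeds $m_b$ by less than $2c$.
\end{proof}

\subsection{Squares}

Let $\Xi$ consist of $\varnothing$, $(2^2)$, the single rows and columns, and the spiked cores. Then $Q(k,\xi,0)\in\LL$ for every $\xi\in\Xi$.

\begin{propn}\label{square}
Suppose $\la=Q(k,\xi,0)$ with $k\ge2$, and every inner addable node has one of the levels $k+2,k+4,\dots$. If $S^\la$ is semisimple, then $\xi\in\Xi$.
\end{propn}

\begin{proof}
Let $i\equiv k\pmod 2$ and $\nu=\la\cup\{(1,k+1)\}$. Since $\la$ has just two addable $i$-nodes, each summand $D$ of $S^\la$ has $\varphi_i(D)\le2$. When $\varphi_i(D)=2$, the map $y$ takes the head of $f_iD$ onto its socle. By positivity of the grading, all other factors lie in the one degree between these. Thus each $f_iD/yf_iD$ occupies at most two consecutive degrees. Since $S^\nu$ is a quotient of their direct sum, it is killed by all elements of degree at least $2$ in the basic algebra.

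Write $\nu=\rho_{k-1}+\bm$. Then $m_1=m_2=2$, and $m_{k+1-a}=k+1-a-\xi_a\ge2$ for $a<k$. Apply Proposition~\ref{rows} with $c=1$ and any $p$ for which $m_p$ is maximal. It shows that at most one $b>p$ has $m_b<m_p$.

Let $\rho_e$ be the largest staircase in $\xi$. We have shown that any node of ladder $e+1$ missing from $\xi$ has at most one node of $\xi$ above it in that ladder. By conjugation, it has at most one below it. So $\xi$ is $\rho_e$ with either a single inner addable node added, or its first row and column lengthened. The removable nodes of $\xi$ all have the same residue. In the first case this forces $\xi=(2^2)$. In the second it forces $\xi$ to be empty, a row, a column or a spiked core.
\end{proof}

\begin{propn}\label{compl}
If $\la=Q(k,\xi,0)$ and $S^\la$ is semisimple, then $S^\xi$ is semisimple modulo $\{D^\tau\mid\tau_1>k\}$.
\end{propn}

\begin{proof}
Let $I$ be the sum of the injective modules $T(\hat\kappa)$, for $\kappa$ $k$-admissible of size $|\la|$. By \S\ref{weyl}, $\Hom(\Delta(\la),I)$ is a semisimple $\operatorname{End}(I)$-module. So $\Delta(\la)$ is semisimple modulo the inadmissible $L(\kappa)$. Dualise and twist by $\det^k$. By \eqref{restr}, the dual Weyl module of highest weight $\xi$ is semisimple in the quotient category whose simple objects are the $L(\eta)$ with $\eta$ $2$-restricted and $\eta'_1\le k$. This category is unchanged on increasing the rank of the group. The Schur functor identifies it with the stated quotient, sending $L(\eta)$ to $D^{\eta'}$.
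\end{proof}

\begin{propn}\label{stair}
Let $\la=Q(k,\xi,x)$, where either $x=1$ and $\xi=(s)$ with $s\ge3$, or $x=2$ and $\xi\in\{(1),(2),(2^2)\}$. Suppose the addable node coming from $\xi$ is high for $l=k+x$. Then $S^\la$ is not semisimple.
\end{propn}

\begin{proof}
The hypothesis gives $k>x+\xi_1+\xi'_1$. Let $i$ be the residue of ladder $l$. Number the nodes of $\la^{+i}\setminus\la^{-i}$ as $1,\dots,r$ from the bottom, and define $\alpha_j,\beta_j$ as in Section~\ref{s5}. Call $c$ \emph{central} if $x<c\le r-x$. Then $\la=\alpha_c$ for some central $c$.

We first check that $\beta_c$ is full for every central $c$. If $x=1$, it is the square with at most $s<k$ nodes removed, so Corollary~\ref{hookcor}(3) applies. If $x=2$ and $\xi\ne(2^2)$, then $\beta_c$ or its conjugate is an FM-partition. If $\xi=(2^2)$, then $k\ge7$ is odd and $\beta_c=Q(k,\eta,1)$, where $\eta$ is $(3,2)$, $(3,1^2)$ or $(2^2,1)$. Here $\beta_c^{-1}=Q(k,\eta^{+1},0)$ has size $k^2-7$ and core $\rho_3$, so it is full. Neither $\beta_c$ nor $\beta_c^\circ$ has an addable $1$-node, and $(\beta_c^\circ)^{-1}=(\beta_c^{-1})^\circ$. Comparing lengths by Lemma~\ref{pm} shows that $\beta_c$ is full.

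Now $\la^{+i}$ or its conjugate is an FM-partition, so $E=S^{\la^{-i}}$ is simple. The module $X=e_iS^{\la^{+i}}\cong f_i^{(r-1)}E$ is filtered by $S^{\alpha_1},\dots,S^{\alpha_r}$. Put $Z=f_i^{(r-2)}\tilde f_iE$. It has simple socle and embeds in $f_i^{(r-2)}f_iE\cong X^{\oplus(r-1)}$, so it embeds in $X$. Both $Z$ and $yX$ have simple head $\tilde f_i^{r-1}E$, and contain this factor $r-1$ times. The quotient $X/yX$ contains it only as its head. So $Z\subseteq yX$, and then $Z=yX$. Since $f_i^{(r-2)}[S^{\beta_c}]=\sum_{j\ne c}[S^{\alpha_j}]$ in the ungraded Grothendieck group, we obtain
\[[X/yX]=[S^{\alpha_c}]+K_c,\qquad K_c=f_i^{(r-2)}\big([S^{\beta_c}]-[\tilde f_iE]\big).\]
The other factors of $S^{\beta_c}$ have $\varepsilon_i=0$. So $K_c$ is a sum of simple classes, one fewer in number than the length of $S^{\beta_c}$.

For central $c$, the functor $\partial_{h(\la)}$ takes this equation to the corresponding equation for $\la^\circ$. (If $r=3$, the latter has $y=0$ and $K_c=0$.) Since $\beta_c$ is full, no term of $K_c$ is lost. Thus $K_c$ involves only modules in $\mathcal C=\{D\mid h(D)=h(\la)\}$.

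Work modulo $\mathcal C$, and write the filtration as $X_1\subset\dots\subset X_r$, reversing the numbering temporarily if necessary. For central $c$, the kernel of $y$ has the same length as $X_c/X_{c-1}$. So $y\colon X_c\to X_{c-1}$ is onto and $\ker y\subseteq X_c$. Hence $y$ induces an injection $X_{c+1}/X_c\to X_c/X_{c-1}$ and a surjection $X_c/X_{c-1}\to X_{c-1}/X_{c-2}$. If $S^\la$ is semisimple, it follows step by step that $S^{\alpha_x}$ is semisimple modulo $\mathcal C$.

Write $\alpha_1=\rho_{l-2}+\bm$. Then $N(\bm)$ is a quotient of the module of $(\alpha_x)_{\ge l-1}$; for $x=2$ we replace the final column of two nodes by a row, as in Lemma~\ref{glue}. Since $h(\alpha_1)<h(\la)$, no factor of $N(\bm)$ comes from $\mathcal C$. So $N(\bm)$ is semisimple, contradicting Corollary~\ref{rowcor}(3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

\begin{lemma}\label{list}
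Suppose $\nu\in\LL$ is not separated, and $\nu_1\ge\nu'_1$.
\begin{enumerate}
\item If $\nu_1>\nu'_1$, then $\nu$ is an FM-partition.
\item The bottom addable node is minimal. Ladder $\nu_1+1$ of $\nu$ consists of one segment, or two of equal length.
\item If $\nu_1=\nu'_1$ and $\nu$ has addable nodes of both residues, then $\nu=Q(k,\xi,0)$ with $\xi\in\Xi$, or $\nu=Q(k,\xi,1)$ as in \textup{(iv)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1 we may assume that $\tau=\nu'$ is an FM-partition, with parameters $a,b,c$. Then $\tau_1\ge\tau_b+\max(c-1,0)$ and $\tau'_1=a+c$, and $\tau_1\equiv\tau'_1\pmod2$ if $c>0$. So $\tau_1<\tau'_1$ forces $a-1$ to be the only repeated part of $\tau$. Then $\nu$ has the single jump $a-1$ and the single repeated part $a$, and is an FM-partition.

For an FM-partition, the levels of the ends of rows $1,\dots,a$ weakly increase and are not constant, and the lower rows form a staircase. This gives part 2 for (ii). For (iii) and (iv) it follows from the definition of $Q$; two segments occur only when $\xi=(2^2)$ and $k=x+4$.

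Part 3 needs checking only for an FM-partition with $c=0$ and $\nu_1=a$. Then $\nu=Q(a,\xi,0)$, where $\xi$ is $2$-restricted, repeats no part greater than $1$, and has removable nodes of one residue. So $\xi\in\Xi$.
\end{proof}

It remains to prove (A)$\Rightarrow$(C), which we do by induction on $|\la|$. Suppose $S^\la$ is semisimple. A hook whose removable nodes have different residues is excluded by Proposition~\ref{cp}(1), and other hooks are separated. So assume $\nu=\la^\circ$ is non-empty. By Corollary~\ref{hookcor}, $\nu\in\LL$.

We regard $\nu$ as a set of nodes of $\la$ when measuring levels. Its bottom and top addable nodes then have levels $p=\la'_2+2$ and $p'=\la_2+2$. Put $g=\la'_1-\la'_2$ and $g'=\la_1-\la_2$. The bottom addable node of $\la$ has level $p+g-1$, and that of $\nu$ is addable for $\la$ exactly when $g\ge1$. The same applies at the top.

\medskip\noindent\textbf{Case 1: $g=0$ and the bottom addable node of $\nu$ is minimal.} Let $k=\la'_1$.

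Suppose first that $p'>p$ or $g'\ge1$. Then $\la=\rho_{k-1}+\bm$ with all $m_j\ge2$. If the $m_j$ have equal parity, $\la$ is alternating. Otherwise Corollary~\ref{rowcor}(3) shows that $k$ is the only jump, that $\la$ has a repeated part, and that $\la_k\ge3$. If two consecutive inner addable nodes had different residues, Proposition~\ref{cp}(1) would apply at the level of the removable node directly above the upper one. So the inner addable nodes have one residue.

To see that $\la$ is an FM-partition we need $\la_b\ge k-1$. This is clear if $b=1$. If $b>1$, then $\nu$ is not separated, $\nu_1\ge\nu'_1=k-1$, and we must show that its repeated parts are at least $k-2$. This holds by definition if $\nu$ is an FM-partition. If $\nu'$ is one, then its parameter $c$ is at most $1$ because $\nu'_1=\nu'_2$, and the only repeated part of $\nu$ is $\nu_1-c$. Otherwise $\nu=Q(k-1,\xi,0)$ with $\xi\in\Xi$ $2$-restricted, and the claim is clear.

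Now suppose $p'=p$ and $g'=0$. Then $\la=Q(k,\xi,0)$ for some $\xi$, and its inner addable nodes have level at least $k+2$. If the addable nodes of $\nu$ have one residue, Proposition~\ref{square} gives $\la\in\LL$. If not, then $\nu$ is not separated, since a separated partition whose top and bottom addable nodes are both minimal is a staircase. By Lemma~\ref{list}(3), either $\xi\in\Xi$, or $\nu=Q(k-2,\eta,1)$ is as in (iv) with addable nodes of both residues. In the latter case $\xi_1=\xi'_1=k-2$ and $\xi^\circ=\eta$. The last statement of Proposition~\ref{cp} applies to $\xi$, with the corner of $\eta$ as the low node. This contradicts Proposition~\ref{compl}.

From now on we exclude Case 1 and its conjugate.

\medskip\noindent\textbf{Case 2: $\nu$ is not separated.} By conjugating, assume $p\le p'$. By Lemma~\ref{list}(2), $g\ge1$, and $g'\ge1$ if $p=p'$. Neither $(2,p'-1)$ nor $(p'-1,2)$ lies in $\la$. So if $\la_1\ge p'$ or $\la'_1\ge p'$, then Proposition~\ref{seg} applies to ladder $p'$. Hence $g'\le1$ and $\la'_1<p'$.

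Suppose $g\ge2$. Then $p<p'$, so $\nu$ is an FM-partition, with jump $a$ say. Put $l=\la'_1-1$. The bottom component of $\la_{\ge l}$ is a column of two nodes. The first $a+1$ rows have positive, weakly increasing lengths which are not all equal. If the first has length at least $2$, then Lemma~\ref{glue} contradicts Corollary~\ref{rowcor}(2). Otherwise $\la_1=l$, and Lemma~\ref{glue} applied to $\la'$ contradicts Corollary~\ref{rowcor}(1).

So $g=1$. Put $l=p-1$, so that $(l,1)$ is a low node. All addable nodes have level greater than $l$.

Suppose there is a high node. If $p<p'$, the low nodes all lie in the staircase below the jump of the FM-partition $\nu$, and Proposition~\ref{cp}(1) applies. If $p=p'$, then by Lemma~\ref{list}(3) we have $\la=Q(k,\xi,1)$ with $\xi\in\Xi$, or $\la=Q(k,\xi,2)$ with $\xi\in\{(1),(2),(1^2),(2^2)\}$. Up to conjugation, Proposition~\ref{stair} excludes the second possibility. In the first, Proposition~\ref{cp}(2) shows that $\xi$ is a rectangle. Proposition~\ref{stair} excludes rows and columns of length at least $3$, so $\la$ lies in (iv).

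Suppose there is no high node, so that all addable nodes of $\la$ have the same residue. If $g'=0$, then $\nu$ is an FM-partition whose top and bottom addable nodes have different residues. So it has $c=0$, and $\la$ is an FM-partition with $c=1$. Let $g'=1$. If $\nu$ lies in (ii) or (iii), then so does $\la$. Otherwise $\la=Q(k,(2^2),x)$ with $k+x$ even and $x\le3$. This lies in (iv) unless $x=3$, and then $\la^{-1}=Q(k,(2^2),2)$ contradicts Proposition~\ref{stair}.

\medskip\noindent\textbf{Case 3: $\nu$ is separated and $g,g'\ge1$.} Every jump of $\la$ lies above every pair of equal rows. So each removable node is adjacent to an addable node, and each non-minimal addable node is adjacent to a removable node.

If $\la$ is not separated, it has removable nodes of both residues, so it has low and high nodes for some $l$. Take $l$ maximal. Then all removable nodes of level greater than $l$ have residue opposite to ladder $l$.

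If the removable nodes of $\nu$ have the residue of ladder $l$, then only the first row and column reach beyond that ladder, and Proposition~\ref{cp}(1) or (3) applies. Otherwise the low nodes are among $(1,\la_1)$ and $(\la'_1,1)$. These cannot both be low, since then no node of $\la$ would have level greater than $l$. So Proposition~\ref{cp}(1) applies. Hence $\la$ is separated.

\medskip\noindent\textbf{Case 4: $\nu$ is separated and $g'=0$.} Up to conjugation this is the last case. The top addable node of $\nu$ is not minimal. Put $l=p'-1$. Row $1$ of $\la$ ends in ladder $l-1$. For some $u\ge0$, rows $2,\dots,u+2$ end in ladder $l$, and row $u+3$ ends in an earlier ladder.

Suppose $g\ge1$. If $\la'_1\ge l$, Proposition~\ref{seg} applies to ladder $l$. So the greatest level $m$ of a node below row $u+2$ is less than $l$. Assume ladder $m$ is not contained in $\la$. If $(m,1)\in\la$, then the bottom component of $\la_{\ge m-1}$ is the transpose of the diagram of a module $N(2,\dots,2)$, which is simple because it is cut from an alternating partition. Otherwise all rows of $\la_{\ge m-1}$ begin in ladder $m-1$. Either way, Lemma~\ref{glue} contradicts Corollary~\ref{rowcor}(2), applied to the first two rows.

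So ladder $m$ is contained in $\la$, and the rows below row $u+2$ form a non-empty staircase. By Proposition~\ref{cp}(1), no addable node has level congruent to $m$ modulo $2$. The top addable node has level $l$, so $l\not\equiv m$. It follows that $u=0$, since otherwise there is an addable node of level $l+1$. Also the staircase is a single node, since the removable nodes of $\nu$ have one residue. Thus $\la=(l-1,l-1,1)$ with $l$ even, which is an FM-partition.

Finally suppose $g=0$. By symmetry, columns $2,\dots,u'+2$ end in a ladder $l'\equiv l\pmod2$, and we may assume $l'\le l$. If $l'<l$, the top addable node is the only high node for $l'$, and Proposition~\ref{cp}(1) applies. So $l'=l$.

If ladder $l-1$ is not contained in $\la$, then $\la_{\ge l-2}$ consists of the diagram of $N(2,3^{u+1})$, some number $t\ge0$ of single nodes, and the transposed diagram of $N(2,3^{u'+1})$. The last module is simple, being cut from an FM-partition. By Lemma~\ref{glue}, $N(2,3^{u+1},1^t,2,3^{u'+1})$ is semisimple, contradicting Corollary~\ref{rowcor}(2).

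So ladder $l-1$ is contained in $\la$. If $u=u'=0$, then $\la=(4^2,2^2)\in\LL$. Otherwise let $j$ be the residue of ladder $l+1$, and put $\tau=(\la^{+j})^\circ$. This is $\nu$ with $u+u'$ nodes added, so $|\tau|<|\la|$, and $\tau\in\LL$ by induction. One of $\tau,\tau'$ has two equal first rows with a jump below them, so $\tau$ is not separated. Its top and bottom addable nodes have level $l+1$, but it has an inner addable node of level $l$. This contradicts Lemma~\ref{list}(2), and completes the proof.\qed

\begin{thebibliography}{KKOP}\small
\bibitem[BBS]{BBS} C.~Bessenrodt, C.~Bowman and L.~Sutton, Kronecker positivity and $2$-modular representation theory, \emph{Trans. Amer. Math. Soc. Ser. B} 8 (2021).
\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, \emph{Adv. Math.} 222 (2009).
\bibitem[BKW]{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, Graded Specht modules, \emph{J. Reine Angew. Math.} 655 (2011).
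\bibitem[CMT]{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, A $v$-analogue of Peel's theorem, \emph{J. Algebra} 280 (2004).
\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} 167 (2008).
\bibitem[DF]{DF} C.~Dodge and M.~Fayers, Some new decomposable Specht modules, \emph{J. Algebra} 357 (2012).
\bibitem[Do]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.
\bibitem[DPS]{DPS} J.~Du, B.~Parshall and L.~Scott, Quantum Weyl reciprocity and tilting modules, \emph{Comm. Math. Phys.} 195 (1998).
\bibitem[F]{F} M.~Fayers, On the irreducible Specht modules for Iwahori--Hecke algebras of type A with $q=-1$, \emph{J. Algebra} 323 (2010).
\bibitem[FL1]{FL1} M.~Fayers and S.~Lyle, Some reducible Specht modules for Iwahori--Hecke algebras of type $A$ with $q=-1$, \emph{J. Algebra} 321 (2009); arXiv:0806.1774.
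\bibitem[FL2]{FL2} M.~Fayers and S.~Lyle, The reducible Specht modules for the Hecke algebra $\hh_{\mathbb C,-1}(\mathfrak S_n)$, \emph{J. Algebraic Combin.} 37 (2013).
\bibitem[JM]{JM} G.~James and A.~Mathas, Hecke algebras of type A with $q=-1$, \emph{J. Algebra} 184 (1996).
\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, Monoidal categories associated with strata of flag manifolds, \emph{Adv. Math.} 328 (2018).
\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} 181 (1996).
\bibitem[LV]{LV} A.~Lauda and M.~Vazirani, Crystals from categorified quantum groups, \emph{Adv. Math.} 228 (2011).
\bibitem[Le]{Le} B.~Leclerc, Decomposition numbers and canonical bases, \emph{Algebr. Represent. Theory} 3 (2000).
\bibitem[LM]{LM} B.~Leclerc and H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \emph{Represent. Theory} 6 (2002).
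\bibitem[LT]{LT} B.~Leclerc and J.-Y.~Thibon, Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials, \emph{Adv. Stud. Pure Math.} 28 (2000).
\bibitem[Ma]{Ma} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, American Mathematical Society, 1999.
\bibitem[Mu]{Mu} R.~Muth, Graded skew Specht modules and cuspidal modules for Khovanov--Lauda--Rouquier algebras of affine type A, \emph{Algebr. Represent. Theory} 22 (2019).
\end{thebibliography}
\end{document}
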